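\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Mod}{G\text{-}\mathbf{Mod}}
\newcommand{\Hol}{G\text{-}\mathbf{Mod}^{\mathrm{gfg}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{THEOREM}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

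\title{A short proof of the gluing theorem for equivariant sheaves on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a virtually infinite cyclic group act on a reduced curve. A theorem of Herrad\'on Cueto says that a generically finitely generated equivariant sheaf is glued from its restriction to the complement of an orbit and its formal local type at one point of the orbit. We give a short proof. It rests on one four-term exact sequence, which is checked directly on sections. It treats finite and infinite orbits together and quotes no gluing or descent theorem. We also correct the definition of the local type at points of an infinite orbit which are fixed by a reflection.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A linear difference equation on a curve can be encoded in a quasicoherent sheaf which is equivariant under the shift. When a point has an infinite orbit, the formal fiber at that point is not enough to extend such a sheaf across the orbit. Herrad\'on Cueto \cite{HC1,HC2} identified the missing data, namely two submodules of the formal fiber which come from the two ends of the orbit, and proved a gluing theorem for the resulting \emph{local type}. Our purpose is to give a short proof of that theorem.

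Here is the setting. A group $G$ with a finite index subgroup isomorphic to $\Z$ acts on a reduced curve $C$ over a field, $p\in C$ is a closed point, and $C^*=C\setminus Gp$. Write $\Hol$ for equivariant sheaves with finitely generated generic stalks. Write $\Mod(U_p)$ and $\Mod(U_p^*)$ for the categories of local types on the formal neighborhood of $p$ and on the punctured formal neighborhood. Restriction gives a square, commutative up to a natural isomorphism:
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=3em]
\Hol(C)\arrow[r,"j^*"]\arrow[d,"|_{U_p}"'] & \Hol(C^*)\arrow[d,"|_{U_p}"]\\
\Mod(U_p)\arrow[r,"j^*"] & \Mod(U_p^*).
\end{tikzcd}
\end{equation}

\begin{THEOREM}[{\cite[Theorem 1 and Remark 3.9]{HC2}}]\label{thm:intro}
The square \eqref{eq:square} is cartesian: the induced functor
\[
\Phi\colon \Hol(C)\longrightarrow \Mod(U_p)\times_{\Mod(U_p^*)}\Hol(C^*)
\]
is an equivalence. If $Gp$ is finite, this remains true with $\Mod$ in place of $\Hol$.
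\end{THEOREM}

The proof goes as follows. An object of the fiber product consists of a sheaf $N$ on $C^*$, a local type $P$, and a map $u$ from $P$ to the formal fiber of $N$. Translating by $G$ gives a map $u_q$ at each point $q$ of the orbit. The candidate $M$ for the glued sheaf fits in an exact sequence
\[
0\longrightarrow\bigoplus_{q\in Gp}\ker u_q\longrightarrow M\longrightarrow N\longrightarrow\bigoplus_{q\in Gp}\coker u_q .
\]
The outer terms are direct \emph{sums} of torsion skyscrapers. They are therefore quasicoherent, killed by $j^*$, and unchanged by completion. So the sequence shows at once that $M$ is quasicoherent, that it restricts to $N$, and that its formal fiber is $P$.

The theorem was first proved in \cite{HC1} for holonomic difference modules on the affine line, and then in \cite{HC2} for the groups considered here. The proof in \cite[\S3.3]{HC2} is the only one we know in this generality. It establishes exactness properties of $|_{U_p}$, shows that the fiber product is abelian, constructs right adjoints to $|_{U_p}$ and to $\Phi$, and lifts sections case by case to get a partial right exactness statement. It then treats the unit and the counit by a two-stage d\'evissage each. The exact sequence above replaces all of these steps. The local type is due to Herrad\'on Cueto, and our formula for $M$ is a rewriting of his equalizer formula for the inverse functor. What is new is the proof that the formula works.

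For the trivial group, the analogous statement is classical formal gluing \cite{Artin,FR,BL,MB}; see also \cite{Bhatt}. From that setting we borrow the idea of comparing a fiber product with its factors through torsion kernels and cokernels. Conditions imposed at almost every point are familiar from ad\`eles; see \cite{Groechenig} for descent in that language. No result of the papers cited so far is used in our proof.

\subsection{Points fixed by a reflection}

One definition in \cite{HC2} needs a correction. Suppose that $Gp$ is infinite and that some element of the stabilizer of $p$ inverts the shift. There the local type is taken to have a single distinguished submodule, stable under the whole stabilizer. In fact such an element exchanges the two submodules, and they can be different (Example~\ref{ex:reflection}). So, in this case, the restriction functor as printed is not defined on all of $\Hol(C)$. We keep both submodules and prove the theorem for all of $\Hol(C)$. The printed statement follows for every sheaf for which it makes sense (Remark~\ref{rem:printed}). In the other cases our definitions are those of \cite{HC2}.

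\subsection{Structure of the paper}

Section~\ref{sec:notation} fixes notation and lists the standard facts we need. The categories in \eqref{eq:square} are defined in Section~\ref{sec:defs}, and the theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:examples} gives two examples, which the proof does not use.

\section{Definitions and notation}\label{sec:notation}

\subsection{Equivariant sheaves}

Let $k$ be any field. Let $C$ be a reduced quasiprojective curve over $k$, possibly singular or reducible, with an action of a discrete group $G$. An \emph{equivariant sheaf} is a quasicoherent sheaf $F$ with additive bijections $\ov g\colon F(U)\to F(gU)$, compatible with restriction, such that
\[
\ov{gg'}=\ov g\,\ov{g'},\qquad \ov g(fs)=(f\circ g^{-1})\,\ov g s\quad (f\in\cO(U),\ s\in F(U)).
\]
These form the category $\Mod(C)$. Those whose stalks at the generic points are finitely generated form the full subcategory $\Hol(C)$. \emph{Almost all} means all but finitely many.

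\subsection{Formal fibers, torsion and lattices}

For a closed point $q$, let $R_q$ be the completion of the local ring $\cO_q$, and let $t_q$ be a nonzerodivisor in the maximal ideal of $\cO_q$. The \emph{formal fiber} of $F$ is $\wh F_q=R_q\otimes_{\cO_q}F_q$. The image in $\wh F_q$ of a section $s$ is written $\wh s_q$. An $\cO_q$-module is \emph{torsion} if each element is killed by a power of $t_q$. A \emph{lattice} in $F$ is a coherent subsheaf with the same generic stalks as $F$. We use three standard facts.

\begin{enumerate}[label=(\Alph*)]
\item\label{A} The ring $R_q$ is faithfully flat over $\cO_q$ \cite[Theorem 8.14]{Mat}, and $R_q/t_q^aR_q=\cO_q/t_q^a\cO_q$ for all $a$. Hence $T\to R_q\otimes_{\cO_q}T$ is bijective for torsion $T$. If $T$ is a torsion $R_q$-module, the inverse is the multiplication map.

\item\label{B} Kernels and extensions of quasicoherent sheaves are quasicoherent \cite[Proposition II.5.7]{Har}. Given torsion $\cO_q$-modules $T_q$ indexed by a set $Z$ of closed points, the direct sum of the corresponding skyscrapers is quasicoherent. We denote it by $\bigoplus_{q\in Z} T_q$. As $C$ is noetherian, its sections over $U$ are $\bigoplus_{q\in Z\cap U}T_q$. Its stalk is $T_q$ at $q\in Z$ and zero elsewhere.

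\item\label{C} A quasicoherent sheaf $F$ is the filtered union of its coherent subsheaves. So if its generic stalks are finitely generated, each coherent subsheaf lies in a lattice. A dense open subset of $C$ has finite complement. Hence, at almost all points, two given lattices have the same stalk, a given lattice is free, and a given local section of $F$ belongs to a given lattice.
\end{enumerate}

\section{The local type}

\subsection{Notation}

From now on $G$ has a finite index subgroup isomorphic to $\Z$. Intersecting its conjugates gives a normal one, of which we fix a generator $\tau$. Define $e\colon G\to\{\pm1\}$ by $g\tau g^{-1}=\tau^{e(g)}$. Fix a closed point $p$, with orbit $Z=Gp$ and stabilizer $H$. Put $U_p=\Spec R_p$, and let $K_p=R_p[1/t_p]$ be the total ring of fractions of $R_p$.

If $Z$ is infinite, then $H\cap\langle\tau\rangle=1$, so the points $\tau^ip$ are distinct. The cases (i), (ii) and (iii) of \cite{HC2} are, respectively: $Z$ infinite and $e|_H$ trivial; $Z$ infinite and $e|_H$ nontrivial; $Z$ finite.

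\subsection{Definitions}\label{sec:defs}

\begin{definition}
The category $\Mod(C^*)$ is the full subcategory of $\Mod(C)$ of sheaves $N$ such that $t_q$ acts invertibly on $N_q$ for all $q\in Z$. Likewise for $\Hol(C^*)$. For $F\in\Mod(C)$, put $j^*F=\cO(*Z)\otimes F$, where $\cO(*Z)$ is the quasicoherent sheaf of rational functions regular outside $Z$. On stalks, $F\to j^*F$ is the localization $F_q\to F_q[1/t_q]$ at $q\in Z$, and is bijective elsewhere. Thus $j^*$ is exact, and $j^*N=N$ for $N\in\Mod(C^*)$.
\end{definition}

\begin{definition}\label{def:type}
A \emph{local type} is an $R_p$-module $P$ with a semilinear action of $H$. If $Z$ is infinite, it also comes with two free submodules $P^l,P^r$ of finite rank such that $P/P^l$ and $P/P^r$ are torsion. We require $h\in H$ to preserve each of them if $e(h)=1$, and to exchange them if $e(h)=-1$. The symbol $\star$ stands for $l$ or $r$, and statements involving it are to be ignored when $Z$ is finite.

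A morphism is an equivariant $R_p$-linear map $P\to P'$ carrying $P^\star$ into $P'^\star$. This defines $\Mod(U_p)$. The local types on which $t_p$ acts invertibly form the full subcategory $\Mod(U_p^*)$. We put $j^*P=K_p\otimes_{R_p}P$, with the images of the $P^\star$ as distinguished submodules.
\end{definition}

\begin{definition}\label{def:restriction}
For $F\in\Hol(C)$, the local type $F|_{U_p}$ is $\wh F_p$ with its action of $H$. If $Z$ is infinite, choose a lattice $L\subseteq F$ and set
\[
\ell_i(L)=(\wh{\ov\tau^{\,i}L})_p=\ov\tau^{\,i}\,\wh L_{\tau^{-i}p},\qquad
F^l=\ell_i(L)\ \ (i\gg0),\qquad F^r=\ell_i(L)\ \ (i\ll0).
\]
If $Z$ is finite, the definition applies to every $F\in\Mod(C)$.
\end{definition}

Proposition~\ref{prop:defined} will show that this gives the square \eqref{eq:square}. Let $\cC$ be the fiber product in Theorem~\ref{thm:intro}. Its objects consist of $P\in\Mod(U_p)$, $N\in\Hol(C^*)$ and an isomorphism $j^*P\cong N|_{U_p}$. Giving this isomorphism is the same as giving an equivariant $R_p$-linear map
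\begin{equation}\label{eq:u}
u\colon P\to\wh N_p\quad\text{with torsion kernel and cokernel, such that }u(P^\star)=N^\star.
\end{equation}
Since $P^\star$ is free, it meets $\ker u$ trivially. So $u\colon P^\star\to N^\star$ is bijective. We write objects of $\cC$ as triples $(P,N,u)$. Morphisms are pairs of morphisms commuting with the maps $u$.

\begin{theorem}[Theorem~\ref{thm:intro}]\label{thm:main}
The functor $\Phi\colon\Hol(C)\to\cC$, $F\mapsto(F|_{U_p},\,j^*F,\,\mathrm{can})$, is an equivalence. If $Z$ is finite, the condition on generic stalks may be dropped on both sides.
\end{theorem}

\begin{remark}\label{rem:printed}
In case (ii), the local types of \cite[Definition 3.2]{HC2} are those of Definition~\ref{def:type} with $P^l=P^r$. The restriction of \cite[Definition 3.5]{HC2} lands among them exactly when $F^l=F^r$. By Theorem~\ref{thm:main}, $\Phi$ identifies these sheaves with the triples satisfying $P^l=P^r$, for which $N^l=N^r$ is automatic. These are the triples of \cite{HC2}.
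\end{remark}

\subsection{Proof of the main theorem}\label{sec:proof}

We first check the definitions, as in \cite{HC2}.

\begin{proposition}\label{prop:defined}
Definition~\ref{def:restriction} is independent of $L$ and gives a functor to $\Mod(U_p)$ which commutes with $j^*$.
\end{proposition}

\begin{proof}
Only the assertions about $F^\star$ need proof, so let $Z$ be infinite. The points $\tau^{-i}p$ are distinct. By \ref{C}, for $|i|\gg0$ the module $\ell_i(L)$ is free and equals $\ell_i(L')$, for any given lattice $L'$. Since $\ell_{i+1}(L)=\ell_i(\ov\tau L)$, the sequence $\ell_i(L)$ stabilizes in both directions. The quotient $\wh F_p/\ell_i(L)$ is torsion because $\ov\tau^{\,i}L$ is a lattice. For $h\in H$ we have $\ov h\,\ell_i(L)=\ell_{e(h)i}(\ov hL)$, so $H$ acts on $F^l$ and $F^r$ as required. Finally, a morphism carries a lattice into a lattice, and it carries it onto a lattice if it is bijective on generic stalks. This gives functoriality and, applied to $F\to j^*F$, compatibility with $j^*$.
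\end{proof}

Next we translate a local type $P$ along the orbit. Let $P_q$ be the fiber over $q$ of the induced family
\[
(G\times P)\big/\big((gh,m)\sim(g,\ov hm)\big)\longrightarrow G/H=Z.
\]
It is an $R_q$-module via $f\cdot(g,m)=(g,(f\circ g)m)$. We have $P_p=P$, and $G$ acts by semilinear bijections $\ov g\colon P_q\to P_{gq}$. If $P=F|_{U_p}$, then $(g,m)\mapsto\ov gm$ identifies $P_q$ with $\wh F_q$.

We single out submodules $\Lambda_q\subseteq P_q$, functorially in $P$. If $Z$ is finite, put $\Lambda_q=0$. Otherwise, fix representatives $\gamma_1=1,\gamma_2,\dots,\gamma_d$ for the cosets of the finite index subgroup $\langle\tau\rangle H$. Each $q\in Z$ is uniquely of the form $\gamma_a\tau^{-i}p$, and we put
\[
\Lambda_q=\ov{\gamma_a\tau^{-i}}\,P^l\quad\text{if }i\ge0,\qquad\qquad
\Lambda_q=\ov{\gamma_a\tau^{-i}}\,P^r\quad\text{if }i<0.
\]

\begin{lemma}\label{lem:orbit}\leavevmode
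\begin{enumerate}
\item For each $g\in G$, we have $\ov g\Lambda_q=\Lambda_{gq}$ for almost all $q\in Z$.
\item If $P=F|_{U_p}$ and $s\in F(U)$, then $\wh s_q\in\Lambda_q$ for almost all $q\in Z\cap U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are vacuous if $Z$ is finite. Let $Z$ be infinite. It suffices to consider $q=\gamma_a\tau^{-i}p$ with $a$ fixed and $|i|\gg0$.

(1) Write $g\gamma_a=\gamma_b\tau^{-c}h$ with $h\in H$. Then $g\gamma_a\tau^{-i}=\gamma_b\tau^{-(c+e(h)i)}h$. For $|i|>|c|$, the integers $i$ and $c+e(h)i$ have opposite signs exactly when $h$ exchanges $P^l$ and $P^r$. This gives the equality.

(2) Let $L\subseteq F$ be a lattice. Computing $F^\star$ with the lattice $\ov\gamma_a^{\,-1}L$ gives $\Lambda_q=\wh L_q$ for $|i|\gg0$. Now apply \ref{C}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=(P,N,u)\in\cC$. Translating $u$ gives maps $u_q\colon P_q\to\wh N_q$, compatible with $G$, whose kernels $T_q$ and cokernels $Q_q$ are torsion. By \eqref{eq:u}, the map $u_q$ sends $\Lambda_q$ bijectively onto the corresponding submodule for $N|_{U_p}$. Together with Lemma~\ref{lem:orbit}(2), applied to $N$, this shows:
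\begin{equation}\label{eq:tails}
\Lambda_q\cap T_q=0\ \text{ for all }q,\qquad\text{and each }n\in N(U)\text{ has }\wh n_q\in u_q(\Lambda_q)\text{ for almost all }q\in Z\cap U.
\end{equation}
Define $M=\Psi(X)$ by
\[
M(U)=\Big\{\big(n,(m_q)\big)\in N(U)\times\prod_{q\in Z\cap U}P_q\ :\ u_q(m_q)=\wh n_q\text{ for all }q,\ \ m_q\in\Lambda_q\text{ for almost all }q\Big\}.
\]
This is a sheaf of $\cO$-modules, since open subsets of $C$ are quasicompact. By Lemma~\ref{lem:orbit}(1), $G$ acts on it by $\ov g(n,(m_q))=(\ov gn,(\ov gm_{g^{-1}q}))$. It is functorial in $X$.

\smallskip
\emph{Step 1: the exact sequence.} Let $\pi\colon M\to N$ be the projection. By \eqref{eq:tails}, the class of $\wh n_q$ in $Q_q$ is zero for almost all $q$, so these classes define a map $\delta\colon N\to\bigoplus Q_q$. We claim that
\begin{equation}\label{eq:key}
0\longrightarrow\bigoplus_{q\in Z}T_q\longrightarrow M\overset{\pi}\longrightarrow N\overset{\delta}\longrightarrow\bigoplus_{q\in Z}Q_q
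\end{equation}
is exact on sections over every open set. An element of $\ker\pi$ is a family of elements $m_q\in T_q$, almost all of which lie in $\Lambda_q\cap T_q=0$. So $\ker\pi=\bigoplus T_q$. Clearly $\delta\pi=0$. If $\delta n=0$, every $\wh n_q$ has a preimage $m_q\in P_q$, and by \eqref{eq:tails} we can take $m_q\in\Lambda_q$ for almost all $q$. Then $(n,(m_q))$ is a section of $M$ lifting $n$. This proves the claim.

\smallskip
\emph{Step 2: $\Phi\Psi\cong\mathrm{Id}$.} By \eqref{eq:key} and \ref{B}, $M$ is quasicoherent. The functor $j^*$ kills the outer terms, so $j^*\pi\colon j^*M\to N$ is an isomorphism. In particular, $M$ and $N$ have the same generic stalks.

Let $v\colon\wh M_p\to P$ be the $R_p$-linear extension of $(n,(m_q))\mapsto m_p$. It is $H$-equivariant. Taking formal fibers in \eqref{eq:key} and using \ref{A} gives a commutative diagram with exact rows
\[
\begin{tikzcd}
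0\arrow[r]&T_p\arrow[r]\arrow[d,equal]&\wh M_p\arrow[r,"\wh\pi_p"]\arrow[d,"v"]&\wh N_p\arrow[r]\arrow[d,equal]&Q_p\arrow[d,equal]\\
0\arrow[r]&T_p\arrow[r]&P\arrow[r,"u"]&\wh N_p\arrow[r]&Q_p.
\end{tikzcd}
\]
By the five lemma, $v$ is bijective.

If $Z$ is infinite, we must also see that $v(M^\star)=P^\star$. A lattice $L\subseteq M$ is generated by finitely many sections on each member of a finite open cover. For $|i|\gg0$, each of these sections which is defined at $q=\tau^{-i}p$ has $m_q\in\Lambda_q$. Applying $\ov\tau^{\,i}$ gives $v(M^\star)\subseteq P^\star$. Since $\pi(L)$ is a lattice in $N$, we have $uv(M^\star)=N^\star$. As $u\colon P^\star\to N^\star$ is bijective, the inclusion is an equality. Thus $\eta_X=(v,j^*\pi)\colon\Phi\Psi X\to X$ is a natural isomorphism.

\smallskip
\emph{Step 3: $\Psi\Phi\cong\mathrm{Id}$.} For $F\in\Hol(C)$, Lemma~\ref{lem:orbit}(2) shows that $s\mapsto(j^*s,(\wh s_q))$ defines a natural equivariant map $\epsilon\colon F\to\Psi\Phi F$. By construction $\eta_{\Phi F}\circ\Phi(\epsilon)$ is the identity, so $\Phi(\epsilon)$ is an isomorphism. Hence $\epsilon$ is bijective on the stalks outside $Z$ and on the formal fiber at $p$. It is then bijective on the stalk at $p$ by faithful flatness, and on the remaining stalks by equivariance.

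\smallskip
When $Z$ is finite no lattice was used, so the same proof applies to arbitrary equivariant sheaves.
\end{proof}

\section{Examples}\label{sec:examples}

In both examples $k$ has characteristic zero, $C=\A^1$, $\tau(x)=x+1$, $p=0$ and $R=k[[x]]$. The first shows why the condition $m_q\in\Lambda_q$ is needed in the definition of $M$.

\begin{example}
Let $G=\langle\tau\rangle$ and $N=j^*\cO$, so that $N^l=N^r=R$. For $c\in k$, take
\[
P=R\oplus R/(x),\qquad u(f,a)=f,\qquad P^l=R\cdot(1,0),\qquad P^r=R\cdot(1,c).
\]
The sections over $U$ of the glued sheaf $M_c$ are the pairs $(f,(a_q)_{q\in\Z\cap U})$ with $f\in\cO(U)$ and $a_q\in k$, such that $a_q=0$ for $q\ll0$ and $a_q=cf(q)$ for $q\gg0$. The restriction to $C^*$, the formal fiber and the map $u$ do not depend on $c$. Nevertheless $M_0$ and $M_1$ are not isomorphic as equivariant sheaves, because $P^l=P^r$ only for $c=0$.
\end{example}

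The second shows that the correction to the definition is necessary.

\begin{example}\label{ex:reflection}
Let $\sigma(x)=-x$ and let $G=\langle\tau,\sigma\rangle$, an infinite dihedral group. Then $H=\{1,\sigma\}$, and we are in case (ii). On the constant sheaf $F=k(x)s_1\oplus k(x)s_2$, define semilinear maps by
\[
\ov\sigma s_1=s_2,\qquad \ov\sigma s_2=s_1,\qquad \ov\tau s_1=xs_1,\qquad \ov\tau s_2=(1-x)^{-1}s_2 .
\]
The map $\ov\sigma\,\ov\tau$ acts by $s_1\mapsto-xs_2\mapsto s_1$ and $s_2\mapsto(1+x)^{-1}s_1\mapsto s_2$. So $\ov\sigma^2=(\ov\sigma\,\ov\tau)^2=1$, and $F\in\Hol(C)$. For $i\ge1$,
\[
\ov\tau^{\,i}s_1=x(x-1)\cdots(x-i+1)\,s_1,\qquad \ov\tau^{\,i}s_2=\big((1-x)(2-x)\cdots(i-x)\big)^{-1}s_2 .
\]
Using the lattice $\cO s_1\oplus\cO s_2$, we find
\[
F^l=xRs_1\oplus Rs_2,\qquad F^r=\ov\sigma F^l=Rs_1\oplus xRs_2 .
\]
Thus $F^l$, which is the module called $F|_{U_p}^{lr}$ in \cite{HC2}, is not stable under $H$, contrary to \cite[Proposition 3.10(1)]{HC2}.
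\end{example}

\end{document}
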